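\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand\R{\mathbb R}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cE{\mathcal E}
\newcommand\cR{\mathcal R}
\newcommand\hh{\mathfrak h}
\newcommand\tO{\widetilde O}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\renewcommand\Im{\operatorname{Im}}

\title[Sharp conditions for dispersive estimates]{Sharp conditions for dispersive estimates under finite rank and trace class perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how much decay and smoothness are needed for
$$H=-\Delta+\sum_j\la\cdot,\varphi_j\ra\varphi_j\quad\text{in }\R^d,\ d\ge1,$$
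to satisfy $\|e^{-itH}P_{ac}(H)\|_{L^1-L^\infty}\le C|t|^{-d/2}$. Suppose that the $\varphi_j$ have H\"older regularity $\beta$ and decay like $|x|^{-\delta}$. If $\beta\ge\frac{d-3}4$ and $\delta>d+1$, the estimate holds with no spectral assumption, so embedded eigenvalues are allowed. If $H$ has no eigenvalues, $\delta>\max\{d,\frac32\}$ is enough. All these conditions are sharp, including at the endpoints, already in rank one. The positive results extend to trace class perturbations.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main results}
\subsection{Background and motivation}
Let $H_0=-\Delta$ in $\R^d$. The kernel of $e^{-itH_0}$ has modulus $(4\pi|t|)^{-d/2}$, and one asks which self-adjoint perturbations $H$ of $H_0$ satisfy
\begin{equation}\label{D}
\|e^{-itH}P_{ac}(H)\|_{L^1-L^\infty}\le C|t|^{-\frac d2},\qquad t\ne0,
\end{equation}
where $P_{ac}(H)$ projects onto the absolutely continuous subspace. For potentials, see \cite{JSS,RS,GS,Sch,BG}. When $d>3$ smoothness is needed: Goldberg and Visan \cite{GV} showed that \eqref{D} can fail for compactly supported potentials of class $C^\beta$ with $\beta<\frac{d-3}2$, and Erdo\u{g}an and Green \cite{EG} reached this exponent for $d=5,7$.

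Here we consider
\begin{equation}\label{HN}
H=H_0+\sum_{j=1}^N\la\cdot,\varphi_j\ra\varphi_j .
\end{equation}
Nier and Soffer \cite{NS} proved $L^p-L^{p'}$ estimates for such operators when $d\ge3$ and $p>1$. Cheng, Huang and Zheng \cite[Theorems 1.1, 1.2]{CHZ} obtained \eqref{D} in every dimension under three hypotheses. The functions $\varphi_j$ are $O(\la x\ra^{-\delta})$ with $\delta>d+\frac32$. If $d>3$, so are their derivatives up to order $[\frac{d-3}4]+1$. Finally,
\begin{equation}\label{SA}
\inf_{\lambda>0}|\det(I+F^\pm(\lambda^2))|>0,\qquad F^\pm(\lambda^2)=\big(\la(H_0-\lambda^2\mp i0)^{-1}\varphi_j,\varphi_i\ra\big)_{i,j}.
\end{equation}
Cheng, Huang, Soffer and Wu \cite{CHSW} later proved $L^p$ bounds for the wave operators, assuming \eqref{SA}, $\delta>d+2$ and $[\frac d2]$ derivatives. Higher order operators are treated in \cite{CCH}.

\textbf{Aim.} Assumption \eqref{SA} excludes embedded eigenvalues, which nonlocal perturbations can create even when they are smooth and rapidly decaying. We remove this assumption and find the exact range of decay and smoothness in which \eqref{D} holds, both with and without it.

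\subsection{The sharp result for rank one perturbations}
Let $\beta=k+\gamma$, where $k\ge0$ is an integer and $0\le\gamma<1$. We write $\varphi\in C^\beta_\delta$ if, for some $M$,
\begin{equation}\label{Hol}
\begin{aligned}
|\partial^\alpha\varphi(x)|&\le M\la x\ra^{-\delta},&&|\alpha|\le k,\\
|\partial^\alpha\varphi(x+y)-\partial^\alpha\varphi(x)|&\le M|y|^\gamma\la x\ra^{-\delta},&&|\alpha|=k,\ |y|\le1.
\end{aligned}
\end{equation}
For $\beta=0$ no continuity is required.

\begin{theorem}\label{T1}
Let $d\ge1$, $\beta\ge0$, $\delta>\frac{d+1}2$ and $H=H_0+\la\cdot,\varphi\ra\varphi$. The estimate \eqref{D}, with a constant depending on $\varphi$, holds
\begin{itemize}
\item[(i)] for all $\varphi\in C^\beta_\delta$ if and only if $\beta\ge\frac{d-3}4$ and $\delta>d+1$;
\item[(ii)] for all $\varphi\in C^\beta_\delta$ such that $H$ has no eigenvalue if and only if $\beta\ge\frac{d-3}4$ and $\delta>\max\{d,\frac32\}$;
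\item[(iii)] for all $\varphi\in C^\beta_\delta$ satisfying \eqref{SA} if and only if $\beta\ge\frac{d-3}4$, $\delta>d$ and $\delta\ge\frac32$.
\end{itemize}
\end{theorem}

Two remarks are in order.
\begin{itemize}
\item[($\mathbf a_1$)] A positive coupling constant can be absorbed in $\varphi$. The standing condition $\delta>\frac{d+1}2$ only ensures that $F^\pm$ is defined.
\item[($\mathbf a_2$)] All the counterexamples rest on one fact: \eqref{D} forces the generalized eigenfunctions of $H$ to be uniformly bounded (Lemma \ref{nec}). The estimate then fails as $t\to\infty$.
\end{itemize}

\subsection{Finite rank and trace class perturbations}
The sufficiency in (i) and (ii) holds for any rank. Let
\begin{equation}\label{HV}
H=H_0+V,\qquad V=\sum_j\varepsilon_j\la\cdot,\varphi_j\ra\varphi_j,\qquad\varepsilon_j=\pm1,
\end{equation}
where $j$ runs over a finite or countable set, and let $\hh$ be the $\ell^2$ space of that set. We regard $\varphi(x)=(\varphi_j(x))_j$ as a row vector with $\ell^2$ norm $|\varphi(x)|$. All conditions on $\varphi$, including \eqref{Hol}, refer to this norm. Put
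$$\Phi a=\varphi(\cdot)a\ \ (a\in\hh),\quad J=\operatorname{diag}(\varepsilon_j),\quad R_0(z)=(H_0-z)^{-1},\quad F(z)=\Phi^*R_0(z)\Phi,$$
so that $V=\Phi J\Phi^*$. Let $L^2_\sigma=\la x\ra^{-\sigma}L^2$ and $D=-i\nabla$.

\smallskip
\textbf{Condition $X_\sigma$.} We have $\varphi\in L^2_\sigma$. If $d\ge4$, then also $(1-\Delta)^{-1}\varphi\in L^\infty$ and
\begin{equation}\label{LP}
\sup_{\lambda\ge1}\lambda^{\frac{d-3}4}|\eta(D/\lambda)\varphi|\in L^2_\sigma\qquad\text{for every }\eta\in C_c^\infty(\R^d\setminus\{0\}).
\end{equation}

Let $\sigma>\max\{1,\frac d2\}$. Set $\Pi=I$ if $d\ge3$. If $d\le2$, let $\Pi$ be the orthogonal projection of $\hh$ onto the kernel of the row vector $m=\int\varphi\,dx$. We shall see in Section \ref{slow} that the limit
$$T=\lim_{E\uparrow0}\Pi(J+F(E))\Pi$$
exists. We call zero \emph{regular} if $T$ is invertible on $\Pi\hh$. When all $\varepsilon_j=1$, as in \eqref{HN}, we have $T\ge\Pi$, so zero is always regular.

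\begin{theorem}\label{T2}
Let $d\ge1$ and let $H$ be given by \eqref{HV}. Assume Condition $X_\sigma$ with $\sigma>\max\{1,\frac d2\}$, and that zero is regular. Then $H$ has no singular continuous spectrum and has finitely many positive eigenvalues, counted with multiplicity. If the corresponding eigenfunctions belong to $L^2_{\sigma'}$ for some $\sigma'>\frac d2$, then \eqref{D} holds. This is always the case when $\sigma>\frac d2+1$.
\end{theorem}

Since all moments of the kernel of $\eta(D/\lambda)$ vanish, Taylor's formula gives $|\eta(D/\lambda)\varphi(x)|\le C\lambda^{-\beta}\la x\ra^{-\delta}$ for $\varphi\in C^\beta_\delta$ and $\lambda\ge1$. If $\beta\ge\frac{d-3}4$, Condition $X_\sigma$ therefore holds for every $\sigma<\delta-\frac d2$, and we obtain the following.

\begin{corollary}\label{C}
Let $H=H_0+\sum_j\la\cdot,\varphi_j\ra\varphi_j$, a finite or infinite sum, with $\varphi\in C^\beta_\delta$ and $\beta\ge\max\{0,\frac{d-3}4\}$. If $\delta>d+1$, then \eqref{D} holds. If $\delta>\max\{d,\frac32\}$ and $H$ has no eigenvalue, then \eqref{D} holds with $P_{ac}(H)=I$.
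\end{corollary}

\begin{itemize}
\item[($\mathbf b_1$)] The corollary applies to $V=\sum\alpha_j\la\cdot,\phi_j\ra\phi_j$, $\alpha_j>0$, whenever $\sum\alpha_jM_j^2<\infty$, where $M_j$ is the constant in \eqref{Hol} for $\phi_j$. The trace class theorem in \cite[Section 1.4]{CHZ} requires $\sum\alpha_jM_j^{2[d/2]+6}<\infty$, a uniform spectral assumption, and pairwise disjoint supports of the $\hat\phi_j$. We do not study the size of the constant in \eqref{D}.
\item[($\mathbf b_2$)] As in \cite{CHZ}, we start from the formulas of Stone and Aronszajn--Krein. Instead of differentiating $(J+F^\pm)^{-1}$, we place it in a weighted Wiener algebra; Wiener's lemma was used for potentials in \cite{GS,BG}. At energy $\lambda^2$ we localize $\varphi$ to frequencies of size $\lambda$, which gives the endpoint regularity. The inversion near zero for $d\le2$ follows the pattern of \cite{JN,Sch,CHZ,CHSW}, with weaker norms for the remainders.
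\item[($\mathbf b_3$)] We move embedded eigenvalues to the negative axis by subtracting a multiple of their eigenprojection. The new operator is again of the form \eqref{HV}. A similar modification of the potential appears in Beceanu's work on Strichartz estimates \cite{Be}. Goldberg \cite{Go} proved Strichartz estimates in which embedded eigenvalues are allowed under conditions on the eigenfunctions.
\end{itemize}

\subsection{Notation}
We put $\nu=\frac{d-1}2$ and $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$. Norms of vectors and operators on $\hh$ are written $|\cdot|$. We fix an even $\theta\in C_c^\infty((-1,1))$ with $\theta=1$ on $[-\frac12,\frac12]$, and $\zeta\in C_c^\infty((\frac12,2))$ with $\sum_{\Lambda\in2^{\mathbb Z}}\zeta(\lambda/\Lambda)=1$ for $\lambda>0$. We write $a=\tO(g)$ if $|(\lambda\partial_\lambda)^ja|\lesssim g$ for $0\le j\le d$. Implicit constants never depend on $t$, $\Lambda$ or the space variables. For an expression linear in $\varphi$, the mark $\sharp$ means that $\varphi(x)$ is replaced by the column vector $\varphi(x)^*$.

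Section \ref{s2} collects the tools. Theorem \ref{T2} is proved in Section \ref{s3} and Theorem \ref{T1} in Section \ref{s4}. The appendices contain the proofs of two standard lemmas and the facts we need about eigenvalues.

\section{Oscillatory integrals, the resolvent and properties of $F^\pm(\lambda^2)$}\label{s2}
\subsection{Wiener algebras and oscillatory integrals}
For $a(\lambda)=\int_\R e^{i\lambda\rho}\check a(\rho)\,d\rho$, with scalar, vector or operator values, set
$$\|a\|_{\cA_\kappa}=\int(1+|\rho|)^\kappa|\check a(\rho)|\,d\rho\quad(\kappa\ge0),\qquad
\|a\|_{\cB_\kappa}=\sup_\rho\,(1+|\rho|)^\kappa|\check a(\rho)|\quad(\kappa>1).$$
Both spaces are closed under products and contain $C_c^\infty(\R)$. By dyadic decomposition, $\cA_\kappa$ contains all symbols of negative order. We also use the submultiplicative local norms
$$\|a\|_{\Lambda,\kappa}=\inf\{\|b\|_{\cA_\kappa}:\ b(\lambda)=a(\Lambda\lambda)\text{ on }[\tfrac12,2]\},\qquad\|a\|_\Lambda=\|a\|_{\Lambda,\nu}.$$
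For $0\le\kappa\le\frac12$ they satisfy
\begin{equation}\label{loc}
\begin{gathered}
\|a\|_{\Lambda,\kappa}\lesssim\|a(\Lambda\cdot)\|_{C^2[\frac12,2]},\qquad\|e^{i\lambda r}a\|_{\Lambda,\kappa}\le(1+\Lambda|r|)^\kappa\|a\|_{\Lambda,\kappa},\\
\|e^{i\lambda r}-1\|_{\Lambda,\kappa}\lesssim\min\{\Lambda|r|,(\Lambda|r|)^\kappa\}.
\end{gathered}
\end{equation}
The next two lemmas are proved in Appendix \ref{aA}. The first is a form of Wiener's lemma. Part (i) of the second is a variant of the estimates in \cite[Section 2.2]{CHZ}.

\begin{lemma}\label{W}
Let $\mathcal X$ be $\cA_\kappa$ or $\cB_\kappa$, and let $a\in\mathcal X$ be operator valued. If $J+a(\lambda)$ is invertible for every $\lambda$ in a closed set $\Omega\subset\R$, then $(J+a)^{-1}=J+b$ on $\Omega$ for some $b\in\mathcal X$.
\end{lemma}

\begin{lemma}\label{O}
For $b\in C^d(\R)$ supported in $[\frac12,2]$ and $\tau,\rho\in\R$,
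\begin{equation}\label{dy}
\Big|\int e^{-i\tau\lambda^2+i\rho\lambda}b(\lambda)\,d\lambda\Big|\lesssim\|b\|_{C^d}\Big(\la\tau\ra^{-d}+\la\tau\ra^{-\frac12}\mathbf 1_{\{|\tau|/2\le|\rho|\le8|\tau|\}}\Big).
\end{equation}
Consequently:

{\rm(i)} If $a=\tO(\lambda^{d-1}\la\lambda\rho\ra^{-\nu})$, then $\big|\int_0^\infty e^{-it\lambda^2+i\rho\lambda}a(\lambda)\,d\lambda\big|\lesssim|t|^{-d/2}$ uniformly in $\rho$. Here $a$ is assumed to vanish for large $\lambda$.

{\rm(ii)} $\big|\int_0^\infty e^{-it\lambda^2}\zeta(\lambda/\Lambda)a(\lambda)\lambda^{d-1}d\lambda\big|\lesssim|t|^{-d/2}\|a\|_\Lambda$.
\end{lemma}

\subsection{The resolvent and properties of $F^\pm(\lambda^2)$}
For $\sigma>\frac12$, the operator $R_0(z):L^2_\sigma\to H^2_{-\sigma}$ extends continuously to $z=\lambda^2\pm i0$, $\lambda>0$ \cite[Theorem 4.1]{Ag}. We denote the boundary values of $R_0$ and $F$ by $R_0^\pm(\lambda^2)$ and $F^\pm(\lambda^2)$. The operators $F^\pm(\lambda^2)$ are compact, since $\Phi:\hh\to L^2_\sigma$ is Hilbert--Schmidt.

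The kernel of $R_0^+(\lambda^2)$ is $\lambda^{d-2}\Gamma(\lambda|x-y|)$, where $\Gamma(s)=\frac i4(2\pi s)^{1-d/2}H^{(1)}_{d/2-1}(s)$. We use the following standard properties of Hankel functions. The function $\Gamma(|x|)$ is locally integrable, $s^\nu e^{-is}\Gamma(s)$ has a nonzero limit as $s\to\infty$, and
\begin{equation}\label{Gam}
\Gamma(s)=e^{is}\,\tO(s^{-\nu})\quad\text{for }s\ge\tfrac12,\text{ and for all }s>0\text{ if }d\le3.
\end{equation}
For $d=1$, $\Gamma(s)=\frac i2e^{is}$. For $d=2$,
\begin{equation}\label{E}
\cE(s):=\Gamma(s)+\tfrac1{2\pi}\log s=\cE(0)+O(s^2|\log s|)\quad(s\to0),\qquad\Im\cE(0)=\tfrac14,
\end{equation}
and this expansion may be differentiated.

Put $w^\pm(\lambda,x)=(R_0^\pm(\lambda^2)\varphi)(x)$ and, wherever the inverse exists,
$$K^\pm(\lambda,x,y)=w^\pm(\lambda,x)\,(J+F^\pm(\lambda^2))^{-1}\,w^{\pm\sharp}(\lambda,y).$$
Note that $K^-(\lambda,x,y)=\overline{K^+(\lambda,y,x)}$. We have the Aronszajn--Krein formula
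$$(H-z)^{-1}=R_0(z)-R_0(z)\Phi(J+F(z))^{-1}\Phi^*R_0(z).$$
Thus $H$ is purely absolutely continuous on any open subset of $(0,\infty)$ where $J+F^+$ is invertible. If $f$ is continuous with compact support in such a set, Stone's formula shows that $e^{-itH}f(H)-e^{-itH_0}f(H_0)$ has the kernel
\begin{equation}\label{St}
-\frac1{\pi i}\int_0^\infty e^{-it\lambda^2}f(\lambda^2)\,(K^+-K^-)(\lambda,x,y)\,\lambda\,d\lambda .
\end{equation}

\begin{lemma}\label{Lw}
Assume Condition $X_\sigma$ with $\sigma>\frac d2$, and let $\lambda_0>0$. There is $0\le h\in L^2_\sigma$ such that, for $\lambda\ge\lambda_0$,
$$w^+(\lambda,x)=w_0(\lambda,x)+\int e^{i\lambda|x-z|}w_1(\lambda,x,z)\,dz,$$
where $w_0=\tO(\lambda^{\frac{d-3}4})$ and $w_1=\tO\big(\lambda^{\frac{d-3}4}|x-z|^{-\nu}h(z)\big)$. The same holds for $w^{+\sharp}$.
\end{lemma}
\begin{proof}
Write $r=|x-z|$ and note that $d-2-\nu=\frac{d-3}2$. If $d\le3$, take $w_0=0$, $w_1=\lambda^{d-2}e^{-i\lambda r}\Gamma(\lambda r)\varphi(z)$ and $h=|\varphi|$, and use \eqref{Gam}.

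If $d\ge4$, choose $\eta\in C_c^\infty(\R^d\setminus\{0\})$ equal to $1$ near the unit sphere and set
$$w_1=\lambda^{d-2}e^{-i\lambda r}\big((1-\theta)\Gamma\big)(\lambda r)\,(\eta(D/\lambda)\varphi)(z).$$
Since $(\lambda\partial_\lambda)^j\eta(D/\lambda)=\eta_j(D/\lambda)$ with $\eta_j\in C_c^\infty(\R^d\setminus\{0\})$, the bound for $w_1$ follows from \eqref{Gam} and \eqref{LP}, applied to the functions $\eta_j(\cdot/\lambda_0)$. What remains is $w_0=\lambda^{-2}M(D/\lambda)\varphi$, where
$$M(\xi)=\frac{1-\eta(\xi)}{|\xi|^2-1}+\eta(\xi)\int e^{-ix\cdot\xi}(\theta\Gamma)(|x|)\,dx .$$
With $v=(1-\Delta)^{-1}\varphi\in L^\infty$ and $M_1=|\xi|^2M-1$, we have
$$w_0=v+\lambda^{-2}M(D/\lambda)v+M_1(D/\lambda)v.$$
The functions $(\xi\cdot\nabla)^jM$ and $(\xi\cdot\nabla)^jM_1$ are smooth symbols of order $-2$, hence Fourier transforms of integrable functions. So $w_0=\tO(1)$.
\end{proof}

\begin{lemma}\label{LF}
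Let $\varphi\in L^2_\sigma$ with $\sigma>\frac d2$, and let $\lambda_0>0$. On $[\lambda_0,\infty)$ the function $\lambda\mapsto F^+(\lambda^2)$ agrees with an element of $\cA_\nu$. In particular it tends to $0$ at infinity.
\end{lemma}
\begin{proof}
Let $\theta_1(r)=(1-\theta(2r/\lambda_0))\mathbf 1_{r>0}$. In $F(z)=(2\pi)^{-d}\int\hat\varphi^*\hat\varphi\,(|\xi|^2-z)^{-1}d\xi$, insert $1=(1-\theta_1^2)+\theta_1^2$, evaluated at $|\xi|$. The first part is a symbol of order $-2$ in $\lambda\ge\frac34\lambda_0$.

For the second part let $U(r,\omega)=\theta_1(r)r^\nu\hat\varphi(r\omega)$, $\omega\in S^{d-1}$. The map $\varphi\mapsto U$ is bounded from $L^2_\sigma$ to $H^\sigma(\R;L^2(S^{d-1};\ell^2))$. For integer $\sigma$ this follows by differentiating in $r$, and for other $\sigma$ by interpolation. As $\sigma>\nu+\frac12$, Plancherel's theorem and the Cauchy--Schwarz inequality give $U\in\cA_\nu$. Hence $\mu(r)=(2\pi)^{-d}\int U^*U\,d\omega$ belongs to $\cA_\nu$. The second part equals
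$$\frac1{2\lambda}\int\mu(r)\Big(\frac1{r-\lambda-i0}-\frac1{r+\lambda+i0}\Big)dr=\frac{\pi i}\lambda\int_\R e^{i\lambda|\rho|}\check\mu(\rho)\,d\rho .$$
The last integral is in $\cA_\nu$, and $1/\lambda$ agrees on $[\lambda_0,\infty)$ with a symbol of order $-1$.
\end{proof}

\section{$L^1-L^\infty$ estimates--Proof of Theorem \ref{T2}}\label{s3}
Let $\chi(E)=\theta(E/E_0)$ with $E_0>0$. The operators $\theta(H_0/E)$ are bounded on $L^1$ uniformly in $E>0$. So the free terms $e^{-itH_0}f(H_0)$ occurring below obey the required bound, and only \eqref{St} has to be estimated.

\subsection{The high-energy contribution}
\begin{proposition}\label{high}
Assume Condition $X_\sigma$ with $\sigma>\frac d2$, and that $J+F^+(\lambda^2)$ is invertible for all $\lambda>0$. Then, for every $E_0>0$,
$$\|e^{-itH}(1-\chi(H))P_{ac}(H)\|_{L^1-L^\infty}\lesssim|t|^{-d/2}.$$
\end{proposition}
\begin{proof}
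It suffices to bound the $K^+$ part of \eqref{St} for $f(E)=(1-\chi(E))\theta(E/L)$, uniformly as $L\to\infty$. Let $\lambda_0=\sqrt{E_0/2}$. By Lemmas \ref{LF} and \ref{W},
$$(J+F^+(\lambda^2))^{-1}=J+\int e^{i\lambda\rho}\check b(\rho)\,d\rho\quad(\lambda\ge\lambda_0),\qquad b\in\cA_\nu .$$
For $\lambda\ge\lambda_0$ we have $\lambda^\nu\lesssim\la s\ra^\nu\lambda^{d-1}\la\lambda s\ra^{-\nu}$. If $a=\tO(\lambda^\nu)$ has compact support in $[\lambda_0,\infty)$, Lemma \ref{O}(i) therefore gives
\begin{equation}\label{hi}
\Big|\int e^{-it\lambda^2+is\lambda}a(\lambda)\,d\lambda\Big|\lesssim|t|^{-d/2}\la s\ra^\nu .
\end{equation}
Expand $w^+$ and $w^{+\sharp}$ by Lemma \ref{Lw}. In every resulting term the amplitude has order $1+2\cdot\frac{d-3}4=\nu$ in $\lambda$. For the term containing $w_1$, $\check b$ and $w_1^\sharp$, we use \eqref{hi} with $s=|x-z|+\rho+|y-z'|$ and get the bound
$$C|t|^{-d/2}\,\|b\|_{\cA_\nu}\Big(\sup_x\int\frac{\la x-z\ra^\nu}{|x-z|^\nu}h(z)\,dz\Big)^2 .$$
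The supremum is finite, because $h\in L^1\cap L^2$ and $2\nu<d$. In the terms containing $w_0$, $J$ or $w_0^\sharp$, the corresponding summand of $s$ and the corresponding integration are absent, and the same argument applies.
\end{proof}

\subsection{The low-energy contribution}\label{slow}
\begin{proposition}\label{low}
Assume Condition $X_\sigma$ with $\sigma>\max\{1,\frac d2\}$, and that zero is regular. If $E_0$ is small, then $J+F^+(\lambda^2)$ is invertible for $0<\lambda^2\le E_0$, and
$$\|e^{-itH}\chi(H)P_{ac}(H)\|_{L^1-L^\infty}\lesssim|t|^{-d/2}.$$
\end{proposition}
\begin{proof}
In each case below we obtain the invertibility and find that $\lambda K^\pm$ is bounded near $\lambda=0$. By dominated convergence, \eqref{St} then applies to $f=\chi\mathbf 1_{(0,\infty)}$, and $f(H)=\chi(H)P_{ac}(H)$.

\smallskip
$\bullet$ \emph{Case 1: $d\ge3$.} We use the variable $E=\lambda^2$ and let it range over $\R$. We have
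\begin{equation}\label{time}
F(E+i0)=i\int_0^\infty e^{iEs}\,\Phi^*e^{-isH_0}\Phi\,ds,\qquad|\Phi^*e^{-isH_0}\Phi|\lesssim\la s\ra^{-d/2}\|\varphi\|^2_{L^1\cap L^2}.
\end{equation}
Thus $F(\cdot+i0)\in\cB_{d/2}$ and $T=J+F(0)$. By continuity and Lemma \ref{W}, $(J+F(E+i0))^{-1}-J$ agrees near $E=0$ with an element of $\cB_{d/2}$.

Let $v=(1-\Delta)^{-1}\varphi$. It is bounded, also for $d=3$ since $\varphi\in L^2$. For $|E|\le\frac14$,
$$R_0(E+i0)\varphi=i\int_0^\infty e^{iEs}e^{-isH_0}\theta(H_0)\varphi\,ds+\frac{(1-\theta(H_0))(1+H_0)}{H_0-E}\,v .$$
Here $\|e^{-isH_0}\theta(H_0)\varphi\|_\infty\lesssim\la s\ra^{-d/2}\|\varphi\|_1$. The last multiplier is $1$ plus a symbol of order $-2$, so the last term is a smooth function of $E$ with values in $L^\infty$. For small $E_0$ it follows that $\chi K^\pm$, as functions of $E\in\R$, are bounded in $\cB_{d/2}$ uniformly in $x,y$. They coincide for $E<0$. Hence \eqref{St} is a constant multiple of $\int_\R e^{-itE}\chi\,(K^+-K^-)\,dE$, which is $O(\la t\ra^{-d/2})$ by Fourier inversion.

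\smallskip
For $d\le2$ we let $\cR$ stand for any function such that $\|\cR\|_\Lambda\lesssim\Lambda^\epsilon$ for some $\epsilon>0$ and all small $\Lambda$. By Lemma \ref{O}(ii) and summation over dyadic $\Lambda$, a term $\lambda^{d-2}\cR$ in $K^\pm$ contributes $O(|t|^{-d/2})$ to \eqref{St}.

\smallskip
$\bullet$ \emph{Case 2: $d=1$.} Since $\sigma>1$, we have $\la z\ra^{\frac12+\epsilon}\varphi\in L^1$ for some $0<\epsilon<\frac12$. By \eqref{loc} and $\big||x-z|-|x|\big|\le|z|$,
$$\lambda w^+(\lambda,x)=\tfrac i2e^{i\lambda|x|}m+\lambda^{\frac12}\cR,\qquad p(\lambda):=\int e^{i\lambda|z|}\varphi(z)\,dz=m+\lambda^{\frac12}\cR .$$
The explicit resolvent kernel gives
\begin{equation}\label{Q}
F^+(\lambda^2)=\frac i{2\lambda}p^\sharp p+Q(\lambda),\qquad Q(\lambda)=\frac12\iint\Big(\int_{|z-z'|}^{|z|+|z'|}e^{i\lambda\rho}d\rho\Big)\varphi(z)^*\varphi(z')\,dz\,dz'.
\end{equation}
The inner interval has length at most $2\min\{|z|,|z'|\}\le2|zz'|^{1/2}$. On it, $\|e^{i\lambda\rho}-1\|_\Lambda\lesssim(\Lambda\la z\ra\la z'\ra)^\epsilon$. Therefore $Q(\lambda)=Q(0)+\cR$. Formula \eqref{Q} also gives $F(\lambda^2)$ for $\lambda$ on the positive imaginary axis, where $p\Pi=O(|\lambda|^{\frac12+\epsilon})$. This shows that $T=\Pi(J+Q(0))\Pi$.

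Let $S=\lambda^{1/2}(I-\Pi)+\Pi$, so that $mS=\lambda^{1/2}m$. Then
$$S(J+F^+)S=T+\tfrac i2m^*m+\cR,\qquad\lambda^{\frac12}w^+S=\tfrac i2e^{i\lambda|x|}m+\cR .$$
The operator $T+\frac i2m^*m$ is block diagonal with respect to $\Pi$ and invertible, whether or not $m=0$. By a Neumann series, $J+F^+$ is invertible for small $\lambda$, and
$$\lambda K^+=(\lambda^{\frac12}w^+S)\big(S(J+F^+)S\big)^{-1}(\lambda^{\frac12}Sw^{+\sharp})=c\,e^{i\lambda(|x|+|y|)}+\cR$$
with a constant $c$. Lemma \ref{O}(i) handles the first term. The estimate for $K^-$ follows by conjugation.

\smallskip
$\bullet$ \emph{Case 3: $d=2$.} Now $\la z\ra^\epsilon\varphi\in L^1$ for some $0<\epsilon<1$. We claim that
\begin{equation}\label{EE}
\|\cE(\lambda r)-\cE(\lambda r')\|_\Lambda\lesssim(\Lambda|r-r'|)^\epsilon,\qquad r,r'\ge0.
\end{equation}
By scaling we may take $\Lambda=1$. For $r\ge1$, both $\Gamma(\lambda r)$ and $\Gamma'(\lambda r)$ equal $r^{-1/2}e^{i\lambda r}$ times a function bounded in $C^2[\frac12,2]$. Their norms are thus bounded, by \eqref{loc}. Using \eqref{E} for $r\le1$, we find for all $r$ that
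$$\|\partial_r\cE(\lambda r)\|_{\Lambda=1}\lesssim1,\qquad\|\cE(\lambda r)-\tfrac1{2\pi}\log(1+r)\|_{\Lambda=1}\lesssim1 .$$
So the left side of \eqref{EE} is at most $C\min\{|r-r'|,1+\log(1+|r-r'|)\}$, and the claim follows. The second bound also gives $\|\Gamma(\lambda r)\|_\Lambda\lesssim|\log\Lambda|$ for $r\ge1$ and small $\Lambda$.

Put $\ell(\lambda)=\cE(0)-\frac1{2\pi}\log\lambda$. Applying \eqref{EE} with $r'=0$ and with $r'=\la x\ra$, we obtain
$$J+F^+(\lambda^2)=B+\ell\,m^*m+\cR,\qquad w^+(\lambda,x)=\Gamma(\lambda\la x\ra)m+b(x)+\cR,$$
where
$$B=J-\frac1{2\pi}\iint\log|z-z'|\,\varphi(z)^*\varphi(z')\,dz\,dz',\qquad b(x)=-\frac1{2\pi}\int\log\frac{|x-z|}{\la x\ra}\,\varphi(z)\,dz .$$
The operator $B$ is self-adjoint. The function $b$ is bounded, since the logarithm in it is at most $\log_+\frac1{|x-z|}+C\log(2\la z\ra)$ in modulus. The kernel of $R_0(-s^2)$ is $c(s)-\frac1{2\pi}\log r+O((sr)^\epsilon)$ for $s>0$, whence $T=\Pi B\Pi$.

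If $m\ne0$, let $e=m^*/|m|^2$, $q=e-T^{-1}\Pi Be$ and $c=q^*Bq\in\R$. Then $mq=1$ and $\Pi Bq=0$, so $Bq=cm^*$. Moreover $BT^{-1}\Pi=I-m^*q^*$, as one checks by applying $\Pi$ and $q^*$ to both sides. Hence
$$(B+\ell\,m^*m)^{-1}=T^{-1}\Pi+\frac{qq^*}{\ell+c}.$$
If $m=0$ this holds with $q=0$ and $c=0$. The right side is bounded in $\|\cdot\|_\Lambda$, so $(J+F^+)^{-1}$ exists for small $\lambda$ and differs from it by $\cR$. Powers of $\log\Lambda$ can be absorbed in $\cR$. Therefore
$$K^+=b(x)T^{-1}\Pi\,b(y)^*+\frac{\big(\Gamma(\lambda\la x\ra)mq+b(x)q\big)\big(\Gamma(\lambda\la y\ra)q^*m^*+q^*b(y)^*\big)}{\ell+c}+\cR .$$
The same formula holds for $K^-$ with $\Gamma$ and $\ell$ conjugated.

Modulo $\cR$, the difference $K^+-K^-$ is thus a linear combination, with bounded coefficients, of terms $\Im(U_1U_2U_3)$. Here $U_3=(\ell+c)^{-1}$. For $j=1,2$, either $U_j=\Gamma(\lambda r_j)$ with $r_j\ge1$, or $U_j=1$ and we set $r_j=0$. By \eqref{Gam} and \eqref{E}, for small $\lambda$ and $j=1,2$,
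\begin{gather*}
U_j=e^{i\lambda r_j}\tO\big(|\log\lambda|\la\lambda r_j\ra^{-\frac12}\big),\qquad\Im U_j=\sum_\pm e^{\pm i\lambda r_j}\tO\big(\la\lambda r_j\ra^{-\frac12}\big),\\
U_3=\tO(|\log\lambda|^{-1}),\qquad\Im U_3=\tO(|\log\lambda|^{-2}).
\end{gather*}
The logarithms cancel in each term of
$$\Im(U_1U_2U_3)=(\Im U_1)U_2U_3+\overline U_1(\Im U_2)U_3+\overline U_1\overline U_2\Im U_3 .$$
So this is a sum of terms $e^{i\lambda\rho}\tO(\la\lambda\rho\ra^{-1/2})$ with $\rho=\pm r_1\pm r_2$. Lemma \ref{O}(i) completes the proof.
\end{proof}

\subsection{Removing the embedded eigenvalues}
\begin{proof}[Proof of Theorem \ref{T2}]
The operator $J+F^+(\lambda^2)$ is invertible for small $\lambda$ by Proposition \ref{low} and for large $\lambda$ by Lemma \ref{LF}. By Lemma \ref{eig}, $H$ has finitely many positive eigenvalues $E_1,\dots,E_n$, with orthonormal eigenfunctions $\psi_k\in L^2_{\sigma-1}$, and $J+F^+$ is invertible at all other positive energies. So there is no singular continuous spectrum. If $\sigma>\frac d2+1$, we may take $\sigma'=\sigma-1$.

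Assume now that $\psi_k\in L^2_{\sigma'}$ for all $k$, where $\frac d2<\sigma'\le\sigma$. By Proposition \ref{low}, only the high-energy part remains. Fix $E_*>\max E_k$ and set
$$H'=H-E_*P,\qquad P=\sum_k\la\cdot,\psi_k\ra\psi_k .$$
Since $H'=H$ on $\ker P$, and $P$ has finite rank and commutes with $H$,
$$e^{-itH}(1-\chi(H))P_{ac}(H)=e^{-itH'}(1-\chi(H'))P_{ac}(H').$$
The operator $H'$ has the form \eqref{HV}, with $\varphi'=(\varphi,\sqrt{E_*}\psi_1,\dots,\sqrt{E_*}\psi_n)$ and $J'=J\oplus(-I_n)$. We check the two hypotheses of Proposition \ref{high} for $H'$.

First, $\varphi'$ satisfies Condition $X_{\sigma'}$. Indeed, $(H_0-E_k)\psi_k=\Phi a_k$ for some $a_k\in\hh$, so
$$\psi_k=\theta\Big(\frac{H_0}{2E_*}\Big)\psi_k+\frac{1-\theta(H_0/2E_*)}{H_0-E_k}\,\Phi a_k .$$
The first term is bounded. Its image under $\eta(D/\lambda)$ vanishes for large $\lambda$, and for $\lambda\ge1$ it is dominated by $C_L\la\cdot\ra^{-L}*|\psi_k|$ for every $L$. The second term is the convolution of $\Phi a_k$ with a kernel that is integrable against every polynomial weight. Such a convolution preserves Condition $X_\sigma$.

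Second, suppose that $(J'+F'^{+}(\lambda^2))a=0$ for some $\lambda>0$. By Lemma \ref{eig}(ii), the function $u=R_0^+(\lambda^2)\Phi'a\in H^2_{-\sigma'}$ solves $(H'-\lambda^2)u=0$, and $\widehat{\Phi'a}$ vanishes on $|\xi|=\lambda$. The eigenvalue equation gives $\psi_k\in H^2_{\sigma'}$, so we may pair with $\psi_k$ and integrate by parts:
$$(E_k-E_*-\lambda^2)\la u,\psi_k\ra=0 .$$
Thus $Pu=0$ and $\Phi'a=-Vu\in L^2_\sigma$. As $\sigma>1$, \eqref{Agm} gives $u\in L^2$. Now $Hu=\lambda^2u$ and $Pu=0$, so $u=0$ and $a=-J'\Phi'^*u=0$. By the Fredholm alternative, $J'+F'^{+}(\lambda^2)$ is invertible. Proposition \ref{high} applies, and the proof is complete.
\end{proof}

\section{Sharpness for rank one perturbations--Proof of Theorem \ref{T1}}\label{s4}
In this section $\hh=\mathbb C$ and $J=1$. Since $H\ge H_0$, all eigenvalues are positive. By Lemma \ref{eig}(i), there are none if \eqref{SA} holds. So Corollary \ref{C} gives every sufficiency statement of Theorem \ref{T1} except the case $d=1$, $\delta=\frac32$ of (iii).

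\subsection{The endpoint in dimension one}
\begin{proposition}
If $d=1$, $|\varphi(x)|\lesssim\la x\ra^{-3/2}$ and \eqref{SA} holds, then \eqref{D} holds.
\end{proposition}
\begin{proof}
Proposition \ref{high} applies with $\sigma=\frac34$. For low energies, put $r=|x|+|y|$ and $a(\lambda)=\lambda e^{-i\lambda r}K^+(\lambda,x,y)$. We first show that $\|a\|_{\Lambda,1/4}\lesssim1$ for small $\Lambda$.

Let $\kappa\in\{\frac14,\frac13\}$ and measure errors in $\|\cdot\|_{\Lambda,\kappa}$. By \eqref{loc},
$$\lambda e^{-i\lambda|x|}w^+=\tfrac i2m+O(\Lambda^{1/2}),\qquad p=m+O(\Lambda^{1/2}).$$
Consider the inner integral in \eqref{Q}, say for $|z|\le|z'|$. If $|z'|\le1/\Lambda$, it differs from its value at $\lambda=0$ by $O(\Lambda|zz'|)$. Otherwise it is $O(\min\{|z|,1/\Lambda\}(\Lambda|z'|)^\kappa)$. Integrating against $\la z\ra^{-3/2}\la z'\ra^{-3/2}$ gives $Q=c_\Lambda+O(1)$, with a constant $c_\Lambda=O(|\log\Lambda|)$.

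If $m\ne0$, then $\lambda(1+F^+)=\frac i2|m|^2+O(\Lambda^{1/2})$, and the bound on $a$ follows by a Neumann series. If $m=0$, then $1+F^+=c_\Lambda+O(1)$, and it suffices to bound $\|(1+F^+)^{-1}\|_{\Lambda,1/4}$. When $|c_\Lambda|$ is large we again use a Neumann series. For the other $\Lambda$, the functions $1+F^+(\Lambda^2\lambda^2)$ on $[\frac12,2]$ are bounded in the norm with $\kappa=\frac13$. They are therefore precompact in the norm with $\kappa=\frac14$, as one sees after multiplying their extensions by a fixed cutoff. By \eqref{SA} and Lemma \ref{W}, their closure consists of invertible elements. Inversion is continuous, so the inverses are bounded.

Let $\tau=\Lambda^2|t|$, and let $a_\Lambda$ be extensions of $a(\Lambda\cdot)$ that are bounded in $\cA_{1/4}$. By \eqref{dy}, the part $\lambda\sim\Lambda$ of the $K^+$ term in \eqref{St} is at most
$$C\Lambda\int|\check a_\Lambda(\rho)|\Big(\la\tau\ra^{-1}+\la\tau\ra^{-\frac12}\mathbf 1_{\{\tau/2\le|\rho+\Lambda r|\le8\tau\}}\Big)d\rho .$$
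This is always $O(|t|^{-1/2})$. Only boundedly many dyadic $\Lambda$ satisfy $\tau/4\le\Lambda r\le16\tau$. For all others the indicator forces $|\rho|\ge\tau/4$, and the bound improves to $C\Lambda\la\Lambda^2t\ra^{-3/4}$. These terms sum to $O(|t|^{-1/2})$.
\end{proof}

\subsection{A necessary condition}
\begin{lemma}\label{nec}
Let $0\ne\varphi\in L^2_\sigma$ be real valued, $\sigma>\frac12$, and suppose that $1+F^+$ has at most one zero in $(0,\infty)$. If \eqref{D} holds for large $t>0$, then
\begin{equation}\label{N1}
|\hat\varphi(\xi)|\,\|w^+(|\xi|,\cdot)\|_\infty\le C\,|1+F^+(|\xi|^2)|
\end{equation}
for all $\xi\ne0$ near which $\hat\varphi$ is continuous. In particular, for such $\xi$,
\begin{equation}\label{N2}
|\hat\varphi(\xi)|\le C\,|1+F^+(|\xi|^2)|\qquad\text{if }\tfrac12\le|\xi|\le2 .
\end{equation}
\end{lemma}
\begin{proof}
Let $f\in C_c^\infty$. By the Kato--Rosenblum theorem \cite[Chapter X]{Ka}, the wave operators of a trace class perturbation exist and are complete. Hence $g_t=e^{itH_0}e^{-itH}P_{ac}(H)f$ converges in $L^2$ to some $g$ as $t\to\infty$, and $e^{itH_0}e^{-itH}f\to g$ weakly. The formula for the free propagator gives
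$$\big\|\big(e^{i|\cdot|^2/4t}g_t\big)^{\wedge}\big\|_\infty=(4\pi t)^{d/2}\|e^{-itH}P_{ac}(H)f\|_\infty\le C\|f\|_1 .$$
Letting $t\to\infty$, we get $\|\hat g\|_\infty\le C\|f\|_1$.

By Duhamel's formula, the Fourier transform of $\epsilon\int_0^\infty e^{-\epsilon t}e^{itH_0}e^{-itH}f\,dt$ is
$$\hat f(\xi)-\hat\varphi(\xi)\la(H-z)^{-1}f,\varphi\ra=\hat f(\xi)-\hat\varphi(\xi)\frac{\la R_0(z)f,\varphi\ra}{1+F(z)},\qquad z=|\xi|^2+i\epsilon .$$
As $\epsilon\to0$, this converges weakly to $\hat g$, and it also converges almost everywhere. The two limits agree. Since $\la R_0^+f,\varphi\ra=\int fw^+$, we obtain
$$\Big|\hat\varphi(\xi)\int f(x)w^+(|\xi|,x)\,dx\Big|\le C|1+F^+(|\xi|^2)|\,\|f\|_1$$
for almost every $\xi$, and by continuity for all $\xi$ in the statement. The supremum over $f$ gives \eqref{N1}. Testing $(H_0-\lambda^2)w^+=\varphi$ against a fixed function shows that $\|w^+(\lambda,\cdot)\|_\infty\ge c>0$ for $\frac12\le\lambda\le2$. This gives \eqref{N2}.
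\end{proof}

\subsection{Counterexamples}
The classes $C^\beta_\delta$ decrease as $\beta$ and $\delta$ increase, so the following examples prove all the necessity statements. In Examples 1--3 we have $|F^\pm|\le\frac12$, so \eqref{SA} holds and $H$ has no eigenvalue. We shall use that the Fourier transform of $\la x\ra^{-a}$, $0<a\le d$, is a positive multiple of $|\xi|^{(a-d)/2}K_{(d-a)/2}(|\xi|)$, with $K$ the modified Bessel function. It is positive, smooth off the origin and exponentially decaying. At the origin it behaves like $|\xi|^{a-d}$ if $a<d$ and like $\log\frac1{|\xi|}$ if $a=d$, and its gradient is $O(|\xi|^{a-d-1})$.

\smallskip
\textbf{Example 1: $d\ge4$, $\beta<\frac{d-3}4$, any $\delta$.} We add a plane wave to a focusing spherical wave; focusing is also the mechanism in \cite{GV}. Fix $0\le\omega\in C_c^\infty((1,2))$, $\omega\ne0$, and put
$$\phi_\lambda(x)=\omega(|x|)(\cos\lambda x_1+\cos\lambda|x|).$$
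For bounded $\phi$ supported in $1\le|x|\le2$ and $\lambda\ge1$, let
$$L_\lambda\phi=\hat\phi(\lambda e_1),\qquad L_\lambda'\phi=\lambda^{-\frac{d-3}2}(R_0^+(\lambda^2)\phi)(0)=\lambda^\nu\int\Gamma(\lambda|x|)\phi(x)\,dx .$$
Both are $O(\|\phi\|_\infty)$. For fixed smooth $\phi$ they decay faster than any power of $\lambda$, by integration by parts. On the other hand, $L_\lambda\phi_\lambda$ and $L'_\lambda\phi_\lambda$ have nonzero limits as $\lambda\to\infty$. Indeed, each contains exactly one nonoscillating term. The other terms tend to zero, because their phases $-2x_1$, $2|x|$ and $\pm|x|\pm x_1$ are stationary only on closed null sets.

Take $\beta<\beta'<\frac{d-3}4$ and $\varphi=c\sum_k\lambda_k^{-\beta'}\phi_{\lambda_k}$. If $\lambda_k$ increases fast enough, then $\varphi$ is a compactly supported $C^\beta$ function, and the terms with $j\ne k$ contribute $o(\lambda_k^{-\beta'})$ to $L_{\lambda_k}\varphi$ and $L'_{\lambda_k}\varphi$. By \eqref{time}, $|F^\pm|\le\frac12$ for small $c>0$. The function $w^+$ is continuous in $x$, and
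$$|\hat\varphi(\lambda_ke_1)|\,|w^+(\lambda_k,0)|\gtrsim\lambda_k^{\frac{d-3}2-2\beta'}\to\infty .$$
So \eqref{N1} fails.

\smallskip
\textbf{Example 2: $d\ge2$, $\delta=d$, any $\beta$.} Let $\eta\in C_c^\infty(\R^d\setminus\{0\})$ be real, radial and equal to $1$ near the unit sphere. Set $\varphi=c\,\eta(D)(\la x\ra^{-d}\cos x_1)$. All derivatives of $\varphi$ are $O(\la x\ra^{-d})$. Since $\varphi\in L^2_{3/4}$ and $\hat\varphi$ is supported in an annulus, $F^\pm$ is bounded, and $|F^\pm|\le\frac12$ for small $c$. But $\hat\varphi$ is unbounded near $e_1$, so \eqref{N2} fails.

\smallskip
\textbf{Example 3: $d=1$, $1<\delta<\frac32$, any $\beta$.} Fix $0\le\omega\in C_c^\infty((\frac12,2))$ with $\omega(1)=1$. Let $N_k=\exp(8^k)$ and
$$g_k(\xi)=\omega(\xi)\frac{N_k(\xi-1)+i}{\la N_k(\xi-1)\ra}\quad(\xi\ge0),\qquad g_k(-\xi)=\overline{g_k(\xi)} .$$
Define a real function $\varphi$ by $\hat\varphi(\xi)=c\sum_{k\ge1}2^{-k}\lambda_k^{1/2}g_k(\xi/\lambda_k)$, where $\lambda_1\le1$ and $0<\lambda_{k+1}\le\lambda_k/4$. The $k$th term of $\varphi$ is bounded by $c2^{-k}C_k\lambda_k^{3/2-\delta}\la x\ra^{-\delta}$, with $C_k$ independent of $\lambda_k$. Choosing $\lambda_k$ small, we get $|\varphi|\lesssim\la x\ra^{-\delta}$. The same holds for all derivatives, since $\hat\varphi$ has compact support.

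The terms of $\hat\varphi$ have disjoint supports and $|g_k(\xi)|=\omega(|\xi|)$. Hence
$$F(z)=c^2\sum_k4^{-k}F_*(z/\lambda_k^2),\qquad F_*(z)=\frac1{2\pi}\int\frac{\omega(|\xi|)^2}{\xi^2-z}\,d\xi .$$
As $F_*$ is bounded, $|F^\pm|\le\frac12$ for small $c$. In $w^+(\lambda_k,0)=\frac1{2\pi}\int\hat\varphi(\xi)(\xi^2-\lambda_k^2-i0)^{-1}d\xi$, a term with $j\ne k$ is $O(2^{-j}\lambda_j^{3/2}\max\{\lambda_j,\lambda_k\}^{-2})$, which is $O(2^{-j}\lambda_k^{-1/2})$. The $k$th term is
$$\frac{c\,2^{-k}}{\pi\lambda_k^{1/2}}\int_0^\infty\frac{\omega(\xi)N_k\,d\xi}{(\xi+1)\la N_k(\xi-1)\ra}\gtrsim2^{-k}\lambda_k^{-1/2}\log N_k .$$
So $|\hat\varphi(\lambda_k)||w^+(\lambda_k,0)|\gtrsim2^k$ for large $k$, and \eqref{N1} fails.

\smallskip
\textbf{Example 4: $\delta=d+1$ in (i), and $d=1$, $\delta=\frac32$ in (ii).} Let $a=d$ in the first case and $a=\frac12$ in the second. Choose a centered Gaussian $v>0$ so wide that $\la(H_0-1)v,v\ra<0$. Put
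$$\psi=c\,(\la x\ra^{-a}\cos x_1+Av),\qquad\varphi=(H_0-1)\psi .$$
All derivatives of $\varphi$ are $O(\la x\ra^{-a-1})$. We take $A>0$ large, and then $c>0$, so that
$$(2\pi)^{-d}\int(|\xi|^2-1)|\hat\psi|^2d\xi=-1 .$$
The integral converges absolutely in both cases. Define
$$n(E)=\tfrac12(2\pi)^{-d}(E-1)E^{\frac d2-1}\int_{S^{d-1}}|\hat\psi(\sqrt E\omega)|^2d\omega .$$
Then $\int_0^\infty n\,dE=-1$, and
\begin{equation}\label{Fn}
F(z)=\int_0^\infty\frac{(E-1)n(E)}{E-z}\,dE=-1+(z-1)\int_0^\infty\frac{n(E)}{E-z}\,dE .
\end{equation}
Since $\hat\psi>0$, we have $\Im F^+(E)>0$ for all positive $E\ne1$.

Let $a=d$. Then $n(E)\to0$ and $n'(E)=O(\log^2|E-1|)$ as $E\to1$. So $n$ is H\"older continuous near $1$, and \eqref{Fn} gives $|1+F^+(E)|\lesssim|E-1|$. As $\hat\varphi=(|\xi|^2-1)\hat\psi$, the bound \eqref{N2} would make $\hat\psi$ bounded near $e_1$, which is false.

Let $d=1$ and $a=\frac12$. Then $(E-1)n(E)$ is Lipschitz near $1$ and vanishes there. So $F^+$ is H\"older continuous of order $\frac34$ near $1$, with $F^+(1)=-1$. Thus $|1+F^+(\xi^2)|\lesssim|\xi-1|^{3/4}$, while $|\hat\varphi(\xi)|\gtrsim|\xi-1|^{1/2}$, and \eqref{N2} fails. By Lemma \ref{eig}(i), the only possible eigenvalue is $1$. An eigenfunction would be a multiple of $\psi$, which is not in $L^2$. So $H$ has no eigenvalue.

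This completes the proof of Theorem \ref{T1}.\qed

\appendix
\section{Proof of Lemmas \ref{W} and \ref{O}}\label{aA}
\begin{proof}[Proof of Lemma \ref{W}]
From $(1+|\rho_1+\dots+\rho_n|)^\kappa\le n^\kappa\sum_j(1+|\rho_j|)^\kappa$ we get
$$\|c^n\|_{\mathcal X}\le n^{\kappa+1}\|c\|_{\mathcal X}\|c\|_{\cA_0}^{n-1}.$$
Thus $(I+c)^{-1}-I\in\mathcal X$ whenever $c\in\mathcal X$ and $\|c\|_{\cA_0}<1$. Near $\lambda_1\in\Omega$ we have $J+a=(J+a(\lambda_1))(I+c)$, where
$$c(\lambda)=(J+a(\lambda_1))^{-1}\theta\big((\lambda-\lambda_1)/\epsilon\big)\big(a(\lambda)-a(\lambda_1)\big).$$
Here $c\in\mathcal X$, and $\|c\|_{\cA_0}\lesssim\int|\check a(\rho)|\,\|\check\theta(\cdot-\epsilon\rho)-\check\theta\|_1\,d\rho\to0$ as $\epsilon\to0$. Near infinity, $J+a=J(I+c)$ with $c=J(1-\theta(\epsilon\lambda))a$. Again $\|c\|_{\cA_0}\to0$, because $\epsilon^{-1}\check\theta(\cdot/\epsilon)$ is an approximate identity. We join these local inverses by a finite partition of unity whose members lie in $C_c^\infty$ or $1+C_c^\infty$.
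\end{proof}

\begin{proof}[Proof of Lemma \ref{O}]
Van der Corput's lemma bounds the left side of \eqref{dy} by $C\|b\|_{C^1}\la\tau\ra^{-1/2}$. If $|\rho|\notin[|\tau|/2,8|\tau|]$, the derivative of the phase has modulus at least $|\tau|/2$ on $[\frac12,2]$, and we integrate by parts $d$ times. This proves \eqref{dy}.

For (i), insert $\zeta(\lambda/\Lambda)$ and rescale. By \eqref{dy}, the resulting piece is at most
$$C\Lambda^d\la\Lambda^2t\ra^{-d}+C\Lambda^d\la\Lambda^2t\ra^{-\nu-\frac12}\,\mathbf 1_{\{\Lambda|t|/2\le|\rho|\le8\Lambda|t|\}}.$$
The first terms sum to $O(|t|^{-d/2})$. The second term is $O(|t|^{-d/2})$ and is nonzero for at most five dyadic $\Lambda$.

For (ii), note that the bracket in \eqref{dy} is $O(\la\tau\ra^{-d/2}\la\rho\ra^\nu)$. Rescale, write $a(\Lambda\cdot)$ as a Fourier integral, and take $\tau=\Lambda^2t$.
\end{proof}

\section{Positive eigenvalues}
We use Agmon's division theorem \cite[Theorem 3.2]{Ag} in the following form. If $\phi\in L^2_\sigma$ with $\sigma>1$, and the trace of $\hat\phi$ on $|\xi|=\lambda$ vanishes, then
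\begin{equation}\label{Agm}
\|R_0^+(\lambda^2)\phi\|_{L^2_{\sigma-1}}\le C\|\phi\|_{L^2_\sigma},
\end{equation}
with $C$ uniform for $\lambda$ in compact subsets of $(0,\infty)$.

\begin{lemma}\label{eig}
Let $H$ be given by \eqref{HV} with $\varphi\in L^2_\sigma$, $\sigma>\frac12$, and let $\lambda>0$.

{\rm(i)} If $\psi$ is an eigenfunction with eigenvalue $\lambda^2$ and $a=-J\Phi^*\psi$, then $\psi=R_0^+(\lambda^2)\Phi a$ and $(J+F^+(\lambda^2))a=0$.

{\rm(ii)} If $(J+F^+(\lambda^2))a=0$, then $\widehat{\Phi a}$ vanishes on $|\xi|=\lambda$, and $u=R_0^+(\lambda^2)\Phi a$ satisfies $\Phi^*u=-Ja$ and $(H-\lambda^2)u=0$ in the sense of distributions.

{\rm(iii)} Let $\sigma>1$. Then $J+F^+(\lambda^2)$ is invertible if and only if $\lambda^2$ is not an eigenvalue. Eigenfunctions with positive eigenvalue lie in $L^2_{\sigma-1}$. Each compact subset of $(0,\infty)$ contains finitely many eigenvalues, counted with multiplicity.
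\end{lemma}
\begin{proof}
(i) We have $(H_0-\lambda^2)\psi=\Phi a$. Hence $R_0(\lambda^2+i\epsilon)\Phi a=\psi+i\epsilon R_0(\lambda^2+i\epsilon)\psi\to\psi$ in $L^2$. Applying $\Phi^*$ gives $F^+(\lambda^2)a=-Ja$.

(ii) The quantity $\Im\la F^+(\lambda^2)a,a\ra=0$ is a positive multiple of $\int_{|\xi|=\lambda}|\widehat{\Phi a}|^2$. Also $\Phi^*u=F^+(\lambda^2)a=-Ja$, so $Vu=-\Phi a=-(H_0-\lambda^2)u$.

(iii) The first two assertions follow from (i), (ii), \eqref{Agm} and the Fredholm alternative. By \eqref{Agm}, normalized eigenfunctions with eigenvalues in a compact subset of $(0,\infty)$ are bounded in $H^2\cap L^2_{\sigma-1}$. This space embeds compactly in $L^2$, so any orthonormal family of them is finite.
\end{proof}

\end{document}
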